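\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Cheng-Yau estimate on metric measure spaces]
{A short proof of the Cheng-Yau estimate on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the local gradient estimate of Hua-Kell-Xia for positive harmonic functions on $RCD^*(K,N)$ spaces. It starts from the heat flow inequality which defines these spaces and uses only the basic calculus of Dirichlet forms. No Lipschitz regularity of harmonic functions, heat kernel bound, volume comparison, Poincar\'e or Sobolev inequality, or iteration is needed. The constant is explicit and has the optimal order in $N$.
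\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold with a lower Ricci bound, Yau \cite{Yau75} and Cheng-Yau \cite{CY75} estimated $|\nabla\log u|$ for a positive harmonic function $u$ by combining Bochner's formula with the maximum principle. Bochner's inequality remains available on the metric measure spaces (mms for short) with Riemannian Ricci curvature bounded from below, which were introduced by Ambrosio-Gigli-Savar\'e \cite{AGS14b} and, in finite dimension, studied by Erbar-Kuwada-Sturm \cite{EKS15}. But it is available only for globally defined functions with some regularity, while a harmonic function on a ball is at first just a local Sobolev function.

Hua-Kell-Xia \cite[Theorem 1.2]{HKX13} extended the Cheng-Yau estimate to $RCD^*(K,N)$ mms. They localize Bochner's inequality with the help of the Lipschitz regularity theorem of Jiang \cite{Jia14} and Kell, and then run a Moser iteration based on a uniform Sobolev inequality. Jiang's own gradient estimate \cite[Theorem 1.2]{Jia14} and his regularity theorem rest on Gaussian heat kernel bounds and De Giorgi-Nash-Moser theory. The work closest to ours is that of Zhang-Zhu \cite[Theorem 1.6]{ZZ16}. They replace the iteration by a maximum principle of Omori-Yau type and obtain a sharp curvature term, but they still start from the regularity theorem. On doubling Dirichlet spaces, Coulhon-Jiang-Koskela-Sikora \cite{CJKS20} and Baudoin-Yang \cite[Theorem C]{BY26} derive gradient estimates for harmonic functions from those for the heat flow, by way of heat kernel bounds or Poincar\'e inequalities.

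The goal of this paper is to prove the estimate directly from the definition of $RCD^*(K,N)$. Throughout, $(X,d)$ is a complete, separable and locally compact length space, and $m$ is a Borel measure which is finite on bounded sets. The total mass may be infinite. We write $B_r=B_r(x_0)$ for open balls about a fixed point, and pointwise relations are meant $m$-a.e.

Our first step makes regularity theory unnecessary. Consider the class of \emph{test functions}
\[
\T:=\{w\in D(\Delta)\cap L^\infty(X):\ \Delta w\in W^{1,2}(X)\cap L^\infty(X)\},
\]
to which the global Bochner inequality applies.

\begin{thm}[Harmonic approximation]\label{t:approx}
Let $(X,d,m)$ be an $RCD^*(K,N)$ mms and let $u\ge0$ be harmonic on $B_{2R}$. Then there are $w_n\in\T$ with $w_n\geq0$ on $X$ and $\Delta w_n=0$ on $B_{3R/2}$, such that
\[
w_n\to u\quad\text{and}\quad|\nabla w_n|\to|\nabla u|\qquad m\text{-a.e. in }B_{3R/2}.
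\]
\end{thm}

The $w_n$ minimize a penalized energy, and their membership in $\T$ is read off from the Euler-Lagrange equation. It then suffices to prove the main theorem for test functions, where one integration by parts does it.

\begin{thm}[Cheng-Yau type gradient estimate]\label{t:main}
Let $(X,d,m)$ be an $RCD^*(K,N)$ mms with $K\le0$ and $N\in[1,\infty)$. If $u\ge0$ is harmonic on $B_{2R}$, then
\begin{equation}\label{e:main}
|\nabla u|\le46\Big(\frac NR+\sqrt{-KN}\Big)u\qquad\text{in }B_R.
\end{equation}
In particular, if $u$ is positive, then $|\nabla u|/u\le 46N(1+\sqrt{-K}R)/R$ in $B_R$.
\end{thm}

The last assertion is \cite[Theorem 1.2]{HKX13} with $C(N)=46N$. As in that paper, Cheng's Liouville theorem follows.

\begin{cor}[Cheng's Liouville theorem]\label{c:Liouville}
Let $u$ be harmonic on an $RCD^*(0,N)$ mms, $N\in[1,\infty)$. If $\sup_{B_R}|u|=o(R)$ as $R\to\infty$, then $u$ is constant.
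\end{cor}

Most of our ingredients have a history. Lemmas \ref{l:distance} and \ref{l:Bochner} are essentially known, see \cite[Lemma 6.7]{AMS16} and \cite[Lemma 3.1]{MN19} for the first, and \cite{AGS14b,EKS15} and \cite[Lemma 3.2]{Sav14} for the second. We prove both in full. The barrier in Section \ref{s:CY} is of the type of Keller \cite{Kel57} and Osserman \cite{Oss57}. In the smooth setting such barriers have been applied to the squared gradient by Porretta-V\'eron \cite{PV09} and Bidaut-V\'eron-Garc\'ia-Huidobro-V\'eron \cite{BGV14}. We compare with the barrier by Stampacchia's truncation method, after absorbing a drift term into the measure, a device also used in \cite{ZZ16}. Penalization is classical as well. What we have not found in the literature is its use in Theorem \ref{t:approx} to bypass the regularity theorem, and the resulting direct proof of Theorem \ref{t:main}. We do not recover the sharp curvature coefficient of \cite{ZZ16}, and we do not revisit the dimension estimates of \cite{HKX13}.

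The paper is organized as follows. Section \ref{s:prelim} fixes the calculus and smooths the distance function. Section \ref{s:test} contains the Bochner inequality for test functions and the proof of Theorem \ref{t:approx}. Theorem \ref{t:main} and its corollary are proved in Section \ref{s:CY}.

\section{Preliminaries}\label{s:prelim}

Closed balls in $X$ are compact by the Hopf-Rinow theorem. We write $|\nabla f|$ for the minimal weak upper gradient of $f\in W^{1,2}(X)$, and assume that $X$ is infinitesimally Hilbertian. Then
\[
\E(f,g)=\int\ip fg\,dm,\qquad \E(f):=\E(f,f)=\int|\nabla f|^2dm,
\]
is a strongly local Dirichlet form on the Hilbert space $W^{1,2}(X)$. Its generator $\Delta$ is defined by $\E(f,g)=-\int g\,\Delta f\,dm$, and $P_t=e^{t\Delta}$ is a symmetric, positivity preserving contraction semigroup on every $L^p(X)$.

We use the following standard rules, none of which involves curvature; see \cite{AGS14a,AGS14b,Gig15} and \cite[Chapter I]{BH91}.
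\begin{enumerate}
\item The pairing $\ip\cdot\cdot$ is local and obeys the Cauchy-Schwarz inequality and the Leibniz and chain rules. The space $W^{1,2}\cap L^\infty$ is an algebra, and $W^{1,2}$ is stable under multiplication by bounded Lipschitz functions. Lipschitz functions of compact support are dense in $W^{1,2}$ and satisfy $|\nabla f|\le\Lip(f)$.
\item If $h\in D(\Delta)$, both $h$ and $|\nabla h|$ are bounded, and $\Phi\in C^2(\R)$, then $\Phi(h)-\Phi(0)\in D(\Delta)$ and
\[
\Delta\Phi(h)=\Phi'(h)\Delta h+\Phi''(h)|\nabla h|^2.
\]
Here and below, additive constants are ignored by $\nabla$ and $\Delta$.
\item By the spectral theorem, $f\in L^2$ lies in $W^{1,2}$ if and only if $t^{-1}\int f(f-P_tf)\,dm$ stays bounded as $t\downarrow0$. In that case $t^{-1}\int\eta(f-P_tf)\,dm\to\E(f,\eta)$ for all $\eta\in W^{1,2}$.
\end{enumerate}

We take the same definition as \cite{HKX13}. Its equivalence with the one by optimal transport is \cite[Theorem 7]{EKS15}.

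\begin{defn}[$RCD^*(K,N)$ mms]
An infinitesimally Hilbertian mms is $RCD^*(K,N)$ if every $f\in W^{1,2}(X)$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative (the Sobolev-to-Lipschitz property), and the Bakry-Ledoux inequality
\[
|\nabla P_tf|^2+\frac{4Kt^2}{N(e^{2Kt}-1)}(\Delta P_tf)^2\le e^{-2Kt}P_t(|\nabla f|^2)
\]
holds for all $f\in W^{1,2}(X)$ and $t>0$. For $K=0$ the coefficient is read as $2t/N$.
\end{defn}

By scaling, the Sobolev-to-Lipschitz property shows that a function of zero energy is constant. Whenever curvature is used, we assume $\kappa:=-K\ge0$ and $1\le N<\infty$. Since $1-e^{-2\kappa t}\le2\kappa t$, we then have
\begin{equation}\label{e:BL}
|\nabla P_tf|^2+\frac{2t}N(\Delta P_tf)^2\le e^{2\kappa t}P_t(|\nabla f|^2).
\end{equation}

\begin{defn}[Harmonic functions]
A function $u\in W^{1,2}_\loc(\Omega)$ is harmonic on the open set $\Omega$ if $\int_\Omega\ip u\zeta\,dm=0$ for every Lipschitz $\zeta$ with compact support in $\Omega$.
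\end{defn}

By density, the same identity holds for every $\zeta\in W^{1,2}(X)$ with compact support in $\Omega$.

The next lemma takes the place of the Laplacian comparison theorem. Given $R>0$, put
\begin{equation}\label{e:Lambda}
\Lambda:=32\sqrt{N^2R^{-2}+N\kappa}.
\end{equation}

\begin{lem}[Smoothed distance]\label{l:distance}
There is a bounded function $\psi$ with $\psi+R/8\in D(\Delta)$ such that
\[
|\nabla\psi|\le2,\qquad|\Delta\psi|\le\Lambda,\qquad\psi\ge R/4\ \text{ on }B_R,\qquad\psi\le0\ \text{ outside }B_{3R/2}.
\]
\end{lem}

\begin{proof}
Let $\varphi=(3R/2-d(x_0,\cdot))_+$ and $t=2N/\Lambda^2$, so that $e^{\kappa t}\le2$. Since $|\nabla\varphi|\le1$, \eqref{e:BL} gives $|\nabla P_s\varphi|\le2$ and $|\Delta P_s\varphi|\le\sqrt{2N/s}$ for $0<s\le t$. Hence $|\Delta P_t\varphi|\le\Lambda$ and
\[
|P_t\varphi-\varphi|\le\int_0^t\sqrt{2N/s}\,ds=\frac{4N}\Lambda\le\frac R8.
\]
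As $\varphi\ge R/2$ on $B_R$ and $\varphi=0$ outside $B_{3R/2}$, we may take $\psi=P_t\varphi-R/8$.
\end{proof}

\section{Test functions and harmonic approximation}\label{s:test}

We first differentiate \eqref{e:BL} at $t=0$.

\begin{lem}[Global Bochner inequality]\label{l:Bochner}
Let $w\in\T$ and $f=|\nabla w|^2$. Then $f\in W^{1,2}\cap L^\infty$, and for all $0\le\eta\in W^{1,2}\cap L^\infty$,
\begin{equation}\label{e:Bochner}
\frac12\,\E(f,\eta)+\int\eta\Big(\frac{(\Delta w)^2}N+\ip w{\Delta w}-\kappa f\Big)dm\le0.
\end{equation}
\end{lem}

\begin{proof}
Let $h\in L^2\cap L^\infty$ and $0\le\zeta\in L^1\cap L^\infty$. For $0<s<t$, integration by parts and \eqref{e:BL} give
\[
\frac d{ds}\int P_s\zeta\,(P_{t-s}h)^2dm=2\int P_s\zeta\,|\nabla P_{t-s}h|^2dm\ge2e^{-2\kappa t}\int\zeta\,|\nabla P_th|^2dm.
\]
Integrating in $s$ and using that $\zeta$ is arbitrary, we get $|\nabla P_th|\le e^{\kappa t}(2t)^{-1/2}\|h\|_\infty$. This bound is integrable at $t=0$, so the identity $w=P_1w-\int_0^1P_t\Delta w\,dt$ shows that $|\nabla w|$ is bounded. Thus $f\in L^1\cap L^\infty$.

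Next, \eqref{e:BL} can be written as
\[
\frac{f-P_tf}t\le H_t:=\frac{f-e^{-2\kappa t}|\nabla P_tw|^2}t-\frac2Ne^{-2\kappa t}(P_t\Delta w)^2.
\]
Because $\Delta w\in W^{1,2}$, we have $(P_tw-w)/t\to\Delta w$ in $W^{1,2}$ as $t\downarrow0$. Therefore
\[
H_t\to2\kappa f-2\ip w{\Delta w}-\frac2N(\Delta w)^2\qquad\text{in }L^1.
\]
Multiplying the inequality by $f$ and integrating, we get $f\in W^{1,2}$ from rule (3). Multiplying it by $\eta$ instead and letting $t\downarrow0$, we get \eqref{e:Bochner}.
\end{proof}

We now construct the approximation. This step does not use \eqref{e:BL}.

\begin{proof}[Proof of Theorem \ref{t:approx}]
Choose Lipschitz functions $\chi,\rho:X\to[0,1]$ such that $\chi$ has compact support in $B_{2R}$ and equals $1$ on $B_{7R/4}$, while $\rho=0$ on $B_{3R/2}$ and $\rho=1$ outside $B_{5R/3}$. Put $g=\chi u\in W^{1,2}(X)$ and $g_n=\min\{g,n\}$. Testing the harmonicity of $u$ with $(1-\rho^2)z$ gives
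\begin{equation}\label{e:harm}
\E(g,z)=\E(g,\rho^2z)\qquad\text{for all }z\in W^{1,2}(X).
\end{equation}
If $\rho=0$ a.e., then $\E(g)=0$, so $g$ is constant and we take $w_n=g$. Assume from now on that $m(\{\rho>0\})>0$.

\emph{Construction.} Consider the convex continuous functional
\[
J_n(w)=\E(w)+n\int\rho^2(w-g_n)^2dm\qquad\text{on }W^{1,2}(X).
\]
It is coercive on the closed convex set $\{0\le w\le n\}$, where $\|w\|_2^2\le n^2m(B_{2R})+J_n(w)$. So it has a minimizer $w_n$ in this set. Truncation at the levels $0$ and $n$ does not increase $J_n$, hence $w_n$ minimizes $J_n$ on all of $W^{1,2}(X)$. The Euler-Lagrange equation says that $w_n\in D(\Delta)$ and
\[
\Delta w_n=n\rho^2(w_n-g_n).
\]
The right-hand side lies in $W^{1,2}\cap L^\infty$ and vanishes on $B_{3R/2}$. Thus $w_n\in\T$ and $\Delta w_n=0$ on $B_{3R/2}$.

\emph{Convergence.} Let $z_n=w_n-g$. From $J_n(w_n)\le J_n(g_n)\le\E(g)$ and $g_n\to g$ in $L^2$ we obtain
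\[
\E(w_n)\le\E(g),\qquad\|\rho z_n\|_2\to0.
\]
Since $|\nabla(\rho^2z_n)|\le|\nabla z_n|+2\Lip(\rho)|\rho z_n|$, the sequence $\rho^2z_n$ is bounded in $W^{1,2}$, and so it tends weakly to $0$ there. By \eqref{e:harm},
\[
\E(z_n)=\E(w_n)-\E(g)-2\E(g,z_n)\le-2\E(g,\rho^2z_n)\to0.
\]
Finally, $y_n=\min\{|z_n|,1\}$ satisfies $\E(y_n)\to0$ and $\|y_n\|_2^2\le m(B_{2R})+\|\rho z_n\|_2^2$, so it is bounded in $W^{1,2}$. Every weak limit point has zero energy and vanishes on $\{\rho>0\}$, hence is $0$. It follows that $\int_{B_{2R}}y_n\,dm\to0$. Along a subsequence, $z_n\to0$ and $|\nabla z_n|\to0$ a.e. in $B_{2R}$. Since $g=u$ on $B_{3R/2}$, the theorem follows.
\end{proof}

\section{Cheng-Yau type local gradient estimate}\label{s:CY}

It remains to prove the estimate for test functions. Recall $\Lambda$ from \eqref{e:Lambda}.

\begin{prop}\label{p:apriori}
If $0\le w\in\T$ and $\Delta w=0$ on $B_{3R/2}$, then $|\nabla w|\le\sqrt2\,\Lambda w$ in $B_R$.
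\end{prop}

\begin{proof}
Fix $\epsilon>0$, and set $v=\log(1+w/\epsilon)$ and $f=|\nabla v|^2$. By Lemma \ref{l:Bochner}, $|\nabla w|^2\in W^{1,2}\cap L^\infty$, so the chain rule gives
\[
\Delta v=\frac{\Delta w}{w+\epsilon}-\frac{|\nabla w|^2}{(w+\epsilon)^2}\in W^{1,2}\cap L^\infty.
\]
Thus $v\in\T$, $f\in W^{1,2}\cap L^\infty$, and $\Delta v=-f$ on $B_{3R/2}$.

Let $0\le\eta\in W^{1,2}\cap L^\infty$ vanish outside $B_{3R/2}$, and apply \eqref{e:Bochner} to $v$ with $e^{2v}\eta$ in place of $\eta$. On $B_{3R/2}$ we have $\ip v{\Delta v}=-\ip vf$, and this term cancels the one coming from the derivative of $e^{2v}$. We are left with
\begin{equation}\label{e:weighted}
\int e^{2v}\Big[\frac12\ip f\eta+\eta\Big(\frac{f^2}N-\kappa f\Big)\Big]dm\le0.
\end{equation}

We compare $f$ with a barrier. Let $\psi$ be as in Lemma \ref{l:distance}, put $A=8N$, and choose $0<\delta<R/4$ with $A^2\delta^{-2}\ge\|f\|_\infty$. Take a nonincreasing $\Phi\in C^2(\R)$ with $\Phi(s)=\Lambda^2+A^2s^{-2}$ for $s\ge\delta$, and set
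\[
b=\Phi(\psi),\qquad\eta=(f-b)_+\in W^{1,2}\cap L^\infty.
\]
Where $\psi\le\delta$ we have $b\geq\Phi(\delta)>f$. Hence $\{\eta>0\}\subset\{\psi>\delta\}\subset B_{3R/2}$, and $\eta$ is admissible in \eqref{e:weighted}. Now $\ip f\eta=|\nabla\eta|^2+\ip b\eta\ge\ip b\eta$, and
\[
\int e^{2v}\ip b\eta\,dm=-\int e^{2v}\eta\,\big(\Delta b+2\ip vb\big)dm.
\]
Therefore \eqref{e:weighted} yields
\begin{equation}\label{e:final}
\int e^{2v}\eta\Big(\frac{f^2}N-\kappa f-\frac12\Delta b-\ip vb\Big)dm\le0.
\end{equation}

On $\{\eta>0\}$ we have $f>\Lambda^2+A^2\psi^{-2}$, so both $\Lambda$ and $A/\psi$ are less than $\sqrt f$. Using $|\nabla\psi|\le2$, $|\Delta\psi|\le\Lambda$ and $\kappa\le\Lambda^2/(1024N)$, we find there
\begin{gather*}
\frac12\Delta b=\frac{3A^2|\nabla\psi|^2}{\psi^4}-\frac{A^2\Delta\psi}{\psi^3}\le\Big(\frac{12}{A^2}+\frac1A\Big)f^2,\\
\ip vb\le\sqrt f\,\frac{4A^2}{\psi^3}\le\frac4Af^2,\qquad\quad\kappa f\le\frac{f^2}{1024N}.
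\end{gather*}
Since $A=8N$ and $N\ge1$, the expression in parentheses in \eqref{e:final} is at least
\[
\Big(1-\frac1{1024}-\frac3{16}-\frac58\Big)\frac{f^2}N>0\qquad\text{on }\{\eta>0\}.
\]
So \eqref{e:final} forces $\eta=0$, that is, $f\le b$. On $B_R$ we have $\psi\ge R/4$, and hence
\[
\frac{|\nabla w|^2}{(w+\epsilon)^2}=f\le\Lambda^2+\frac{1024N^2}{R^2}\le2\Lambda^2.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:apriori} to the functions $w_n$ of Theorem \ref{t:approx} and let $n\to\infty$. This gives $|\nabla u|\le\sqrt2\,\Lambda u$ in $B_R$. Since $32\sqrt2<46$, we have $\sqrt2\,\Lambda\le46(N/R+\sqrt{N\kappa})$, which proves \eqref{e:main}. The last assertion follows from $\sqrt N\le N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Liouville}]
Theorem \ref{t:main}, applied to $u+\sup_{B_{2R}}|u|$, gives $|\nabla u|\le92NR^{-1}\sup_{B_{2R}}|u|$ in $B_R$. Letting $R\to\infty$, we get $|\nabla u|=0$. Let $u_k$ be the truncation of $u$ at the levels $\pm k$, and let $\chi_R=\min\{1,(2-d(x_0,\cdot)/R)_+\}$. Then $|\nabla(\chi_Ru_k)|\le k/R$, so $u_k$ has a $(k/R)$-Lipschitz representative on $B_R$. As $R$ and $k$ are arbitrary, $u$ is constant.
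\end{proof}

\begin{rem}
Both terms in \eqref{e:main} have the right order in $N$. For an integer $N\ge2$, the Poisson kernel of $B_{2R}\subset\R^N$ satisfies $|\nabla\log u|=N/(2R)$ at the center. On the $N$-dimensional hyperbolic space of Ricci curvature $K$, the Poisson kernel satisfies $|\nabla\log u|=\sqrt{-K(N-1)}$ everywhere.
\end{rem}

\end{document}
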